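\documentclass{amsart}

\usepackage{a4wide,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\nt{\widetilde{\nabla}}
\def\M{\widetilde{M}}
\def\R{\mathbb{R}}

\begin{document}

\title[Higher order parallel surfaces in BCV spaces: a short proof]
{A short proof of the classification of higher order parallel surfaces in Bianchi-Cartan-Vranceanu spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Van der Veken's classification of higher order parallel surfaces in homogeneous three-manifolds whose isometry group has dimension four. Along any geodesic of such a surface, three functions measuring the position of the vertical direction are polynomials. Their squares add up to one, so they are constant, and this forces the surface to be vertical or horizontal. The proof uses neither the equation of Gauss nor a separation into flat and totally umbilical surfaces.
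\end{abstract}

\maketitle

\section{Introduction}

After the real space forms, the most symmetric homogeneous 3-manifolds are those with a 4-dimensional isometry group. The simply connected ones are the products $\mathbb{S}^2(\kappa)\times\R$ and $\mathbb{H}^2(\kappa)\times\R$, the Berger spheres, the Heisenberg group and the universal covering of $\mathrm{SL}(2,\R)$, the last two with suitable left-invariant metrics. Locally, they are the Bianchi-Cartan-Vranceanu (BCV) spaces $\M^3(\kappa,\tau)$ with $\kappa\neq4\tau^2$.\medskip

A hypersurface is called $k$-parallel, or higher order parallel, if the $k$-th covariant derivative of its second fundamental form vanishes. For results in real space forms see \cite{Di} and \cite{KN}, and for a survey of the case $k=1$ see \cite{Ch}. In BCV spaces, Belkhelfa, Dillen and Inoguchi \cite{BDI} settled the case $k=1$ and conjectured the answer for arbitrary $k$. Dillen and Van der Veken \cite{DV} treated the Heisenberg group, and Van der Veken proved the full conjecture in \cite[Theorem 8]{V}.\medskip

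The proof in \cite{V}, which is the only one we know of, has three parts. A lemma from \cite{DV} reduces the problem to surfaces which are totally umbilical or flat. The totally umbilical ones are studied through the integrability conditions of their structure equations. For the flat ones, a system of partial differential equations is used to show that the angle with the vertical direction is constant. This last step is not written out in \cite{V}, where the reader is asked to adapt the proof of the main theorem of \cite{DV}.\medskip

In this article the three parts are replaced by one argument along an arbitrary geodesic (Proposition \ref{prop}). It needs only the equation of Codazzi and the derivative of the vertical vector field. The classification (Theorem \ref{main}) follows for all $k$ and all $\kappa\neq4\tau^2$, without any completeness assumption. Polynomials already play a role in \cite{V}, and Remark \ref{credit} specifies which ideas come from there.

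\section{Surfaces in Bianchi-Cartan-Vranceanu spaces}

\subsection{The ambient spaces}
Let $\kappa,\tau\in\R$ and put $\rho=1+\frac{\kappa}{4}(x^2+y^2)$. The space $\M^3(\kappa,\tau)$ is the region $\rho>0$ of $\R^3$ with the metric
$$ds^2=\frac{dx^2+dy^2}{\rho^2}+\left(dz+\tau\,\frac{y\,dx-x\,dy}{\rho}\right)^2.$$
The first term defines a surface $\M^2(\kappa)$ of constant curvature $\kappa$, and the \emph{Hopf-fibration} $\pi(x,y,z)=(x,y)$ is a Riemannian submersion onto it. The fibres are the integral curves of the unit vector field $e_3=\partial/\partial z$, which satisfies $\nt_Xe_3=\tau\,X\times e_3$ for the Levi Civita connection $\nt$. The \emph{Hopf-cylinder} over a curve $\gamma$ in $\M^2(\kappa)$ is the immersed surface $\pi^{-1}(\gamma)$. A \emph{leaf} is a surface which meets the fibres orthogonally at all of its points.

\subsection{The basic equations}
Throughout, $F:M^2\to\M^3(\kappa,\tau)$ is a smooth isometric immersion of a connected surface with Levi Civita connection $\nabla$. Choose a local unit normal $\xi$. We write $SX=-\nt_X\xi$ for the shape operator, $h(X,Y)=\langle SX,Y\rangle$ for the second fundamental form and $JX=\xi\times X$ for the rotation by a right angle. The operator $J$ is skew-symmetric and parallel. Decompose
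$$e_3=F_\ast T+\nu\,\xi,\qquad\text{so that}\qquad \|T\|^2+\nu^2=1.$$
Neither $T$ nor $\nu^2$ depends on the choice of $\xi$.

For every surface and all tangent vectors $X$ and $Y$, one has
\begin{align}
(\nabla_XS)Y-(\nabla_YS)X&=(\kappa-4\tau^2)\,\nu\,\bigl(\langle Y,T\rangle X-\langle X,T\rangle Y\bigr),\label{codazzi}\\
\nabla_XT&=\nu\,(SX-\tau JX),\label{dT}\\
X[\nu]&=-\langle SX-\tau JX,T\rangle.\label{dnu}
\end{align}
These standard formulas can be found in \cite[Section 3.1]{Da1} and, for $\tau=0$, in \cite[Section 2.1]{Da2}. The first is the equation of Codazzi. The other two are the tangential and normal parts of $\nt_Xe_3=\tau\,X\times e_3$.

\section{Higher order parallel surfaces}

Fix an integer $k\geq1$. The surface is \emph{$k$-parallel} if $\nabla^kh=0$, a condition which does not depend on the sign of $\xi$. We begin with the surfaces tangent to the fibres, whose second fundamental form is also computed in \cite[Section 6]{V}.

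\begin{lemma}\label{cylinder}
A surface with $\nu=0$ is locally a Hopf-cylinder over a unit speed curve $\gamma(u)$. Such a cylinder is $k$-parallel if and only if the geodesic curvature $\kappa_\gamma(u)$ is a polynomial of degree at most $k-1$.
\end{lemma}

\begin{proof}
By \eqref{dT}, the orthonormal frame $E_1=-JT$, $E_2=T$ is parallel. In particular $[E_1,E_2]=0$, so there are local coordinates with $E_1=\partial/\partial u$ and $E_2=\partial/\partial v$. The $v$-curves run along the fibres and the $u$-curves are horizontal. Hence $\pi(F(u,v))=\gamma(u)$ for a unit speed curve $\gamma$.

A Riemannian submersion maps the acceleration of a horizontal curve to the acceleration of its projection (see \cite{ON}). As $\xi$ is horizontal and projects to a unit normal of $\gamma$, this gives the first of the formulas
$$h(E_1,E_1)=\kappa_\gamma(u),\qquad h(E_1,E_2)=\tau,\qquad h(E_2,E_2)=0.$$
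The other two are \eqref{dnu} with $\nu=0$. Since the frame is parallel, the components of $\nabla^kh$ are the $k$-th order partial derivatives of these three functions. They all vanish if and only if $\kappa_\gamma^{(k)}=0$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop}
Let $M^2$ be a $k$-parallel surface in $\M^3(\kappa,\tau)$, with $\kappa\neq4\tau^2$. Then either $\nu=0$ everywhere, or $\tau=0$ and both $T$ and $S$ vanish everywhere.
\end{proposition}

\begin{proof}
Let $c(s)$ be any unit speed geodesic arc in the domain of a unit normal. The fields $X=c'$ and $Y=JX$ form a parallel orthonormal frame along $c$. If $B$ is a covariant tensor field and $Z_1,\ldots,Z_r\in\{X,Y\}$, we therefore have
$$\frac{d^k}{ds^k}B(Z_1,\ldots,Z_r)=(\nabla^kB)(X,\ldots,X,Z_1,\ldots,Z_r).$$
The right-hand side is zero for $B=h$ and for $B=\nabla h$. Thus all components of $S$ and of $\nabla S$ in this frame are polynomials in $s$.

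Consider the following functions along $c$:
$$P_0=2\nu^2-1,\qquad P_1=2\nu\langle X,T\rangle,\qquad P_2=2\nu\langle Y,T\rangle.$$
Equations \eqref{codazzi} and \eqref{dnu} give respectively
\begin{align}
(\kappa-4\tau^2)(P_2X-P_1Y)&=2(\nabla_XS)Y-2(\nabla_YS)X,\label{P12}\\
P_0'&=-2h(X,X)\,P_1-2\bigl(h(X,Y)-\tau\bigr)P_2.\label{P0}
\end{align}
Since $\kappa\neq4\tau^2$, equation \eqref{P12} shows that $P_1$ and $P_2$ are polynomials. By \eqref{P0}, so is $P_0$. On the other hand,
$$P_0^2+P_1^2+P_2^2=(2\nu^2-1)^2+4\nu^2(1-\nu^2)=1.$$
The terms of highest degree in a sum of squares of real polynomials cannot cancel. Hence $P_0$, $P_1$ and $P_2$ are constant.

Suppose now that the open set $U=\{\nu^2>0\}$ is not empty. Along any geodesic arc in $U$, the function $\nu$ is a non-zero constant, because $P_0$ is constant. Then $\langle X,T\rangle$ and $\langle Y,T\rangle$ are constant as well, which means that $\nabla_XT=0$. There is such an arc through each point of $U$ in each direction, so \eqref{dT} yields $S=\tau J$ on $U$. But $S$ is symmetric and $J$ is skew-symmetric, so $\tau=0$ and $S=0$ on $U$. Now \eqref{P12} gives $P_1=P_2=0$, that is, $T=0$ on $U$. Consequently the continuous function $\nu^2$ takes no values other than $0$ and $1$, and $U=M^2$ by connectedness.
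\end{proof}

Combining Lemma \ref{cylinder} and Proposition \ref{prop}, we recover the classification of \cite{V}.

\begin{theorem}\label{main}
A connected surface in $\M^3(\kappa,\tau)$, with $\kappa\neq4\tau^2$, is $k$-parallel if and only if one of the following holds:
\begin{itemize}
\item[(i)] it is an open part of a Hopf-cylinder, and the geodesic curvature of the base curve is a polynomial of degree at most $k-1$ in the arc length;
\item[(ii)] $\tau=0$ and it is an open part of a totally geodesic leaf $\M^2(\kappa)\times\{z_0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
The surfaces in (i) are $k$-parallel by Lemma \ref{cylinder}, and those in (ii) have $h=0$.

Conversely, let $M^2$ be $k$-parallel and apply Proposition \ref{prop}. If $\tau=0$, $T=0$ and $S=0$, then $z$ is constant on $M^2$ and we are in case (ii). If $\nu=0$, then Lemma \ref{cylinder} gives (i) near each point. One base curve serves for the whole surface. Indeed, by the Frenet equations each local base arc has a unique maximal extension whose geodesic curvature is given by the same polynomial, and any subarc has the same extension. Up to reparametrization, this extension is therefore locally independent of the point of $M^2$, and $M^2$ is connected.
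\end{proof}

\begin{remark}\label{credit}
It is classical that a tensor field with a vanishing higher covariant derivative is polynomial along geodesics; compare the study of such fields in \cite{NO}. Several other ingredients appear in special cases in \cite{V}, where $\nu$ is written as $\cos\theta$. For totally umbilical surfaces, the proof of \cite[Proposition 1]{V} uses the equation of Codazzi to see that $\sin2\theta$ is a polynomial along the integral curves of $T/\|T\|$. For flat surfaces on which $\theta$ is already known to be constant, the proof of \cite[Proposition 2]{V} shows that $T$ is parallel by a sum of squares, and then applies \eqref{dT} as we do.

The additional observation here is \eqref{P0}. The derivative of $P_0=\cos2\theta$ involves $\nu$ and $T$ only through the product $\nu T$, which is exactly the quantity that the equation of Codazzi expresses in terms of $\nabla S$. This is why the sum of squares can be used from the start, with no information on the curvature, the umbilical points or the angle.
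\end{remark}

\begin{remark}
For a hypersurface of $\mathbb{S}^n(\kappa)\times\R$ or $\mathbb{H}^n(\kappa)\times\R$, with $n\geq2$, equations \eqref{codazzi}--\eqref{dnu} hold with the terms containing $\tau$ omitted \cite[Section 2.1]{Da2}. The proof of Proposition \ref{prop} applies with a parallel orthonormal frame $X_1=c',X_2,\ldots,X_n$ and $P_i=2\nu\langle X_i,T\rangle$ for $1\leq i\leq n$. Hence a connected $k$-parallel hypersurface of these spaces is either an open part of a horizontal slice or everywhere tangent to the factor $\R$.
\end{remark}

\end{document}
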